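\documentclass[10pt,twoside]{amsart}
\usepackage{amsmath,amssymb}

\title{Homology exponents for Postnikov pieces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\F}{{\mathbb F}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Hb}{\overline{H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\begin{abstract}
A space has a \emph{homology exponent} at a prime $p$ if the
$p$-torsion of its integral cohomology has bounded order. We show
that a simply connected Postnikov piece of finite type has one if and
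only if $\pi_2$ and $\pi_3$ have no $p$-torsion and all higher
homotopy groups vanish at $p$. No $H$-space structure is assumed. The
same holds for finite fundamental groups. With one further rational
condition it holds for all nilpotent Postnikov pieces of finite type,
and more generally whenever the fundamental group virtually has a
finite classifying space. This extends a theorem of Cl\'ement and
Scherer on $H$-spaces at the prime $2$, and corrects it in the non
simply connected case.
\end{abstract}

\maketitle

\section*{Introduction}

Serre \cite{Serre} showed that a non-trivial simply connected
Postnikov piece cannot have small mod $2$ cohomology. Later forms of
this principle, by Lannes and Schwartz \cite{LS} and by Grodal
\cite{Grodal}, give non-nilpotent classes and compute the
transcendence degree. Its integral form starts with Cartan's
calculation \cite{Cartan}, by which most Eilenberg-Mac\,Lane spaces
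have torsion of arbitrarily large order in their homology. We say that
$X$ has a \emph{homology exponent} at $p$ if some power of $p$
annihilates the $p$-torsion of $H^*(X;\Z)$.

Cl\'ement \cite{Clement} ruled out an exponent at $2$ for simply
connected $H$-spaces with one or two non-trivial homotopy groups, both
finite $2$-groups. Cl\'ement and Scherer \cite[Theorem~5.2]{CS} then
treated all $H$-spaces of finite type which are Postnikov pieces,
again at the prime $2$. We know of no later result on this question.
Here we remove both the multiplication and the restriction on the
prime, and obtain a condition which is necessary and sufficient.

\medskip

\noindent{\bf Theorem \ref{t:main}} {\it Let $p$ be a prime and $X$ a
connected Postnikov piece whose higher homotopy groups are finitely
generated. Assume that $\pi_1X$ has a subgroup of finite index with a
finite classifying space. Then $X$ has a homology exponent at $p$ if
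and only if
\begin{itemize}
\item[(a)] $\pi_2X$ and $\pi_3X$ have no $p$-torsion and
$\pi_iX\otimes\Z_{(p)}=0$ for $i\geq4$, and
\item[(b)] $H^*(\widetilde X;\Q)$ is a finitely generated module over
$H^{\ev}(X;\Q)$.
\end{itemize}
If $\pi_1X$ is finite, then {\rm (a)} implies {\rm (b)}. If $X$ has no
exponent, there is an $m$ such that $H^{mp^k+1}(X;\Z)$ contains an
element of order $p^{k+1}$ for every $k\geq0$.}

\medskip

This covers all nilpotent Postnikov pieces of finite type. Condition
(b) cannot be omitted, and some hypothesis on $\pi_1X$ is needed
(Remark~\ref{r:sharp}). It follows that a space with such homotopy
groups and an exponent either satisfies (a) or has infinitely many
non-trivial $k$-invariants. The theorem is a special case of
Theorem~\ref{t:fibration}, on fibrations over a finite complex whose
fiber is a Postnikov piece.

For $H$-spaces we obtain at odd primes the product decomposition
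stated at $2$ in \cite{CS}. At $2$ that statement needs a correction
when $\pi_1$ has $2$-torsion. The third Postnikov section of $SO(3)$
is an $H$-space with an exponent, and it is not a product of
Eilenberg-Mac\,Lane spaces. Corollary~\ref{c:H} gives the full list.

From \cite{CS} we take the strategy of detecting torsion on the top
Eilenberg-Mac\,Lane fiber, the classes used for this at $p=2$, and the
idea of looking in degrees with many non-zero digits. Without a
multiplication these classes need not extend to the total space. We
argue instead modulo nilpotent elements, by counting maps from
elementary abelian $p$-groups as in \cite{LS,Grodal}. Unlike the proof
in \cite{CS}, ours therefore depends on Lannes' theory. The converse
also requires an argument, since the second $k$-invariant is now an
arbitrary family of integral quadratic forms.

\section{Reduction to tame spaces}
\label{s:tame}

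In this section we replace the existence of an exponent by a weaker
property, which passes to universal covers and to other fibers.

\begin{notation}
We fix a prime $p$ and write $\Lambda=\Z_{(p)}$ and
$H^*X=H^*(X;\F_p)$. Spaces are connected and of finite type, that is,
their integral homology groups are finitely generated. The $n$-th
Postnikov section of $X$ is $X[n]$. By a \emph{Postnikov piece} we
mean any space with $\pi_iX\otimes\Lambda=0$ for large $i$. A space is
\emph{virtually finite} if some finite cover of it is homotopy
equivalent to a finite complex. A module or an algebra is
\emph{finite} over a ring if it is finitely generated as a module.

A class in $H^*X$ is \emph{liftable} if it is the reduction of a class
in $H^*(X;\Lambda)$, or equivalently in $H^*(X;\Z)$. The liftable
classes of even degree form a subalgebra $L(X)$ of $H^{\ev}X$. We put
$\Hb(X)=H^*(X;\Lambda)/\text{torsion}$ and denote its even part by
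$R(X)$.

The Bockstein spectral sequence $\{B_k,d_k\}$ is a spectral sequence
of algebras with $B_1=H^*X$, $d_1=\beta$ and $B_\infty=\Hb(X)/p$,
\cite{Browder}. Its permanent cycles are the liftable classes, and
$d_k$ detects the summands $\Z/p^k$ of $H^*(X;\Z)$. At $p=2$ we write
$\cP^i$ for $Sq^{2i}$.
\end{notation}

\begin{lemma}
\label{l:powers}
Let $w\in H^mX$ with $m$ even. If $w^{p^k}$ is not liftable, then
$H^{mp^k+1}(X;\Z)$ contains an element of order $p^{k+1}$.
\end{lemma}

\begin{proof}
The differentials are derivations, so $w^{p^k}$ survives to $B_{k+1}$.
Not being liftable, it supports a non-zero $d_r$ with $r\geq k+1$.
\end{proof}

\begin{definition}
A space $X$ is \emph{tame} if the ring $H^{\ev}X$ is integral over
$L(X)$.
\end{definition}

By Lemma~\ref{l:powers}, a space with an exponent is tame. Tameness is
invariant under $\Lambda$-homology equivalences and passes to
retracts.

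\begin{proposition}
\label{p:fiber}
Let $F\xrightarrow{i}X\to Y$ be a fibration with $Y$ virtually finite.
If $X$ is tame, then $H^{\ev}F$ is integral over $i^*L(X)$. In
particular $F$ is tame.
\end{proposition}

\begin{proof}
It suffices to show that a homogeneous class $w\in H^{\ev}F$ is
integral over $i^*H^{\ev}X$. The orbit of $w$ under $\pi_1Y$ is
finite. We can thus choose a finite regular cover $Y'\to Y$, with
group $\Gamma$, such that $Y'$ is equivalent to a finite complex and
$\pi_1Y'$ fixes $w$. Let $X'\to X$ be the induced cover. The Serre
spectral sequence of $F\to X'\to Y'$ has finitely many columns and its
differentials are derivations. Hence some power $w^{p^k}$ extends to a
class $w'\in H^{2l}X'$.

Let $t$ generate $H^2\C P^\infty$. Apply the Evens norm, or
multiplicative transfer \cite{Evens,FM}, of the cover
$X'\times\C P^\infty\to X\times\C P^\infty$ to $t^l-w'$. The result
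pulls back to $\prod_{\gamma\in\Gamma}(t^l-\gamma^*w')$. So the monic
polynomial $\prod_\gamma(U-\gamma^*w')$, of which $w'$ is a root, has
its coefficients in the image of $H^{\ev}X$. Now restrict to $F$.
\end{proof}

\section{Transverse elements in Eilenberg-Mac\,Lane spaces}
\label{s:EML}

We now construct obstructions to tameness. The following notion is a
variant of the transverse elements of \cite{CS}, which in turn go back
to Browder's infinite implications \cite{Browder}.

\begin{definition}
A class $u\in H^{2d}K$, with $d>0$, is \emph{strongly transverse} if
there is a homomorphism of graded algebras $\phi:H^*K\to\F_p[x]$,
where $|x|=2d$, which sends $u$ to $x$ and vanishes on all liftable
classes of positive degree.
\end{definition}

\begin{lemma}
\label{l:vanish}
Let $\phi$ be as above and let $j:K\to F$ be a map to a tame space.
Then $\phi j^*$ is zero in positive degrees. In particular $K$ is not
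tame.
\end{lemma}

\begin{proof}
A class $w\in H^*F$ of positive even degree satisfies a homogeneous
equation $w^k+a_1w^{k-1}+\dots+a_k=0$, where the $a_i$ are liftable of
positive degree. Therefore $(\phi j^*w)^k=0$, and $\phi j^*w=0$.
\end{proof}

\begin{lemma}
\label{l:divided}
Let $K=K(\pi,n)$ with $n\geq2$, and let $a\in H_{2d}(K;\Z)$ be a
torsion class whose mod $p$ reduction $\bar a$ is primitive. Any
$u\in H^{2d}K$ with $\langle u,\bar a\rangle=1$ is strongly
transverse.
\end{lemma}

\begin{proof}
Realize $K$ as a simplicial abelian group. The homology of such a
group carries Cartan's divided powers $\gamma_j$ on classes of
positive even degree, \cite{Cartan}. They are natural for group
homomorphisms and for changes of the coefficient ring. Since $\bar a$
is primitive, naturality for the diagonal and for the two inclusions
$K\to K\times K$ gives
$$
\Delta_*\gamma_j(\bar a)=\gamma_j(\bar a\otimes1+1\otimes\bar a)
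=\sum_i\gamma_i(\bar a)\otimes\gamma_{j-i}(\bar a).
$$
Hence $\phi(w)=\sum_j\langle w,\gamma_j(\bar a)\rangle x^j$ defines a
homomorphism of graded algebras, with $\phi(u)=x$. For $j\geq1$ the
class $\gamma_j(a)$ is torsion, because $j!\,\gamma_j(a)=a^j$. Every
integral cohomology class evaluates to zero on it, so $\phi$ kills the
liftable classes of positive degree.
\end{proof}

Taking for $a$ a generator of $H_2$, we see that $K(\Z/p^r,2)$ is not
tame. For $K=K(\pi,n)$ with larger $n$ we consider two cases. In each
we define an integer $N\geq4$ and a loop map $\iota:K\to K(\Z,N)$.
\begin{itemize}
\item[(T)] $n\geq3$ and $\pi$ has a summand $\Z/p^r$. Then $N=n+1$,
and $\iota$ is the projection to $K(\Z/p^r,n)$ followed by the
integral Bockstein.
\item[(Z)] $n\geq4$ and $\pi$ has a summand $\Z$. Then $N=n$, and
$\iota$ is the projection.
\end{itemize}
Let $\bar\iota\in H^NK$ be the reduction of $\iota$. Put
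$\nu_i=1+p+\dots+p^{i-1}$ and
$$
u=\cP^{\nu_{N-3}}\,\beta\cP^{\nu_{N-4}}\cdots\beta\cP^{\nu_1}\,
\bar\iota .
$$
As $\beta\cP^{\nu_i}$ has degree $2p^i-1$, the class $u$ has degree
$2\nu_{N-2}$. In case (T) at $p=2$ it is the class used in the proof
of \cite[Theorem~5.2]{CS}.

\begin{proposition}
\label{p:u}
In both cases $u$ is strongly transverse.
\end{proposition}

\begin{proof}
We have $\nu_{i+1}=p\nu_i+1$. Thus $\beta u$ is obtained from the
fundamental class of the chosen summand by an admissible monomial of
excess $n-1$. This monomial ends in the $r$-th Bockstein in case (T),
and does not end in a Bockstein in case (Z). By the calculations of
Serre and Cartan \cite{Serre,Cartan}, $\beta u$ is one of the free
generators of $H^*K$, so it is indecomposable. Hence there is a
primitive class $b\in H_*(K;\F_p)$ with
$\langle\beta u,b\rangle\neq0$. Let $a$ be the integral Bockstein of
$b$. It is a torsion class, its reduction is primitive, and
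$\langle u,\bar a\rangle=\pm\langle\beta u,b\rangle\neq0$. Apply
Lemma~\ref{l:divided} to a suitable multiple of $a$.
\end{proof}

\section{Gaps modulo nilpotent elements}
\label{s:gaps}

The gaps of \cite[Section~3]{CS} occur in the cohomology of
$H$-spaces. An arbitrary Postnikov piece provides us with one
$H$-space, its loop space, and we show here that $u$ becomes
negligible there.

Let $V=(\Z/p)^v$. The quotient of $H^*BV$ by its nilpotent elements is
a polynomial algebra $\F_p[t_1,\dots,t_v]$, with $|t_i|=1$ if $p=2$
and $|t_i|=2$ otherwise. Homomorphisms between such groups act by
linear substitutions. Write $\alpha(e)$ for the sum of the digits of
$e$ in base $p$.

\begin{lemma}
\label{l:growth}
For each $v$ let $G_v\subset\F_p[t_1,\dots,t_v]$ be a vector space of
homogeneous polynomials of degree $e$, and assume that this family is
stable under linear substitutions. If $\dim G_v=O(v^m)$ with
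$m<\alpha(e)$, then every $G_v$ is zero.
\end{lemma}

\begin{proof}
Suppose that $t_1^{e_1}\cdots t_v^{e_v}$ occurs in some $g\in G_v$.
Replace each $t_i$ by a sum of $\alpha(e_i)$ new variables, using
disjoint sets of variables. Their total number is
$l=\sum\alpha(e_i)\geq\alpha(e)$. The multinomial coefficient of the
decomposition of $e_i$ into $\alpha(e_i)$ powers of $p$ is prime to
$p$. So the chosen monomial produces a monomial involving all $l$
variables. No other monomial of $g$ contributes to it, as one sees
from the degree in each set of variables.

We have found an element of $G_l$ containing a monomial in which every
variable occurs. Writing it in each $l$-element subset of $w$
variables, we get $\binom wl$ linearly independent elements of $G_w$.
This contradicts the growth assumption, since $l>m$.
\end{proof}

Let now $F$ be simply connected with $\pi_iF=0$ for $i>n$, and put
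$K=K(\pi_nF,n)$. We have the fibration sequence
$$
\Omega F[n-1]\xrightarrow{\ \partial\ }K\xrightarrow{\ j\ }F
\longrightarrow F[n-1],
$$
in which $\partial$ is, up to sign, the looping of the last
$k$-invariant.

\begin{proposition}
\label{p:gap}
Assume that $K$ is in case {\rm (T)} or {\rm (Z)}. Then
$g^*\partial^*u$ is nilpotent for every $V$ and every map
$g:BV\to\Omega F[n-1]$.
\end{proposition}

\begin{proof}
Composition with $\iota\partial$ is a group homomorphism
$$
[BV,\Omega F[n-1]]\longrightarrow H^N(BV;\Z),
$$
natural in $V$. We claim that its image has order $p^{O(v^{N-3})}$.
For $\pi$ finitely generated and $i>0$, the group $H^i(BV;\pi)$ has
order $p^{O(v^i)}$. By induction along the Postnikov tower,
$[BV,\Omega F[m+1]]$ has order $p^{O(v^m)}$. This proves the claim in
case (T), where $N-3=n-2$.

In case (Z) we use the exact sequence of groups
$$
[BV,K(\pi_{n-1}F,n-2)]\longrightarrow[BV,\Omega F[n-1]]
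\longrightarrow[BV,\Omega F[n-2]].
$$
The restriction of $\iota\partial$ to $K(\pi_{n-1}F,n-2)$ is the
looping of a class in $H^{n+1}(K(\pi_{n-1}F,n-1);\Z)$. This group is
zero, as in \cite[Lemma~2.2]{CS}: for $n\geq4$ the space $K(\pi,n-1)$
has $H_n=0$ and $H_{n+1}=\pi/2$. The image in question is therefore a
subquotient of $[BV,\Omega F[n-2]]$. Since $N-3=n-3$, the claim
follows.

The class $u$ is obtained from $\iota$ by an additive operation. So
the classes $g^*\partial^*u$, taken modulo nilpotent elements, form
vector spaces $G_v$ as in Lemma~\ref{l:growth}, of dimension
$O(v^{N-3})$. Their degree as polynomials is $\nu_{N-2}$ if $p$ is odd
and $2\nu_{N-2}$ if $p=2$. In both cases its digit sum is $N-2$, so
$G_v=0$.
\end{proof}

\section{Tame Postnikov pieces are small}
\label{s:necessary}

We can now prove the necessity of condition (a).

\begin{definition}
A simply connected space $F$ is \emph{small} if $\pi_2F$ and $\pi_3F$
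have no $p$-torsion and $\pi_iF\otimes\Lambda=0$ for $i\geq4$.
\end{definition}

We need two results on unstable algebras over the Steenrod algebra;
see also \cite{Schwartz}.

\begin{theorem}
\label{t:Lannes}
{\rm (1) (Lannes, \cite{Lannes})} If $F$ is simply connected and of
finite type, then $f\mapsto f^*$ is a bijection from $[BV,F]$ to the
set of maps of unstable algebras $H^*F\to H^*BV$.

{\rm (2) (Henn, Lannes and Schwartz, \cite{HLS})} A non-nilpotent
homogeneous element of an unstable algebra has non-nilpotent image
under some map of unstable algebras to some $H^*BV$. \hfill\qed
\end{theorem}

These results are used in a related way in \cite{NS}, to study the
restriction to the fiber when the $k$-invariant is decomposable.

\begin{proposition}
\label{p:necessary}
A tame simply connected Postnikov piece $F$ is small.
\end{proposition}

\begin{proof}
Let $n$ be the least integer $\geq3$ such that $\pi_iF\otimes\Lambda=0$
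for $i>n$. The map $F\to F[n]$ is a $\Lambda$-homology equivalence, so
we may assume $F=F[n]$.

Suppose that $n\geq4$, or that $n=3$ and $\pi_3F$ has $p$-torsion.
Then $K=K(\pi_nF,n)$ is in case (T) or (Z). Let $u$ and $\phi$ be
given by Proposition~\ref{p:u}, and let $Q$ be the quotient of $H^*K$
by the ideal generated by $j^*\widetilde H^*F$. This is an unstable
algebra. By Lemma~\ref{l:vanish}, $\phi$ factors through $Q$, so $u$
is not nilpotent in $Q$.

By Theorem~\ref{t:Lannes}(2), some map of unstable algebras
$Q\to H^*BV$ sends $u$ to a non-nilpotent element. By
Theorem~\ref{t:Lannes}(1), the composite $H^*K\to Q\to H^*BV$ is
induced by a map $f:BV\to K$. The map $jf$ is zero in reduced
cohomology, hence null-homotopic by the same theorem. Therefore $f$
factors up to homotopy through $\partial$. Proposition~\ref{p:gap} now
says that $f^*u$ is nilpotent, a contradiction.

Thus $n=3$ and $\pi_3F$ has no $p$-torsion. Suppose that $\pi_2F$ has
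a summand $C=\Z/p^r$. The space $K(C,2)$ has $H_3=0$, and its $H_4$ is
a finite $p$-group, so $H^4(K(C,2);\pi_3F)=0$. The inclusion
$K(C,2)\to K(\pi_2F,2)$ thus lifts to $F$, and $K(C,2)$ is a retract
of $F$. This is impossible, since $K(C,2)$ is not tame.
\end{proof}

\section{Small Postnikov pieces have an exponent}
\label{s:sufficient}

The cohomology of a small Postnikov piece is usually not finitely
generated. We show that all but finitely many generators cancel on the
first page of the Bockstein spectral sequence. After that an ascending
chain argument applies, as for the spaces with Noetherian cohomology
of \cite{ACFJS}.

\begin{proposition}
\label{p:sufficient}
A small space $F$ has a homology exponent, and $\Hb(F)$ is finite over
a finitely generated subalgebra of $H^{\ev}(F;\Lambda)$.
\end{proposition}

\begin{proof}
Up to $\Lambda$-homology equivalences, we may assume that there is a
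principal fibration
$$
K=K(\Z^s,3)\longrightarrow F\xrightarrow{\ \pi\ }BT^r,
$$
where $T^r$ is a torus. It is classified by
$q_1,\dots,q_s\in H^4(BT^r;\Z)$. Write
$H^*BT^r=\F_p[x_1,\dots,x_r]$.

For $1\leq c\leq s$ let $y_{c,0}\in H^3K$ be the $c$-th fundamental
class. Put $y_{c,i+1}=\cP^{p^i}y_{c,i}$, and $z_{c,i}=\beta y_{c,i}$
for $i\geq1$. By \cite{Serre,Cartan}, a basis of $H^*K$ is given by
the products of a monomial in the $z_{c,i}$ with a square-free
monomial in the $y_{c,i}$. The square of $y_{c,i}$ is zero if $p$ is
odd, and is $z_{c,i+1}$ if $p=2$.

\smallskip\noindent\emph{Step 1: extending classes to $F$.} Let
$\delta:H^*K\to H^{*+1}(F,K)$ be the coboundary. Then
$\delta y_{c,i}=\pm\pi^*q_{c,i}$, where $q_{c,0}$ is the reduction of
$q_c$ and $q_{c,i+1}=\cP^{p^i}q_{c,i}$. Choose $m$ such that the ideal
of $H^*BT^r$ generated by all the $q_{c,i}$ is generated by those with
$i\leq m$.

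The integral Bockstein of $q_{c,i}$ is zero, as $H^*(BT^r;\Z)$ is
torsion free. Hence the integral Bockstein of $y_{c,i}$ has zero
coboundary and extends to $F$. So for $1\leq i\leq m$ we can choose a
liftable class $\zeta_{c,i}\in H^*F$ restricting to $z_{c,i}$.

Next, $q_{c,m+1}$ is a sum of terms $b\,q_{c',i}$ with $i\leq m$ and
$|b|>0$. For each of them
$$
\pi^*(b\,q_{c',i})=\pm\pi^*b\cdot\delta y_{c',i}
=\pm\delta\big((\pi^*b)|_K\cdot y_{c',i}\big)=0.
$$
Thus $y_{c,m+1}$ extends to a class $\eta_{c,m+1}\in H^*F$. For $i>m$
put $\eta_{c,i+1}=\cP^{p^i}\eta_{c,i}$ and
$\zeta_{c,i}=\beta\eta_{c,i}$. As $|\eta_{c,i}|=2p^i+1$, the square of
$\eta_{c,i}$ is again zero if $p$ is odd and $\zeta_{c,i+1}$ if $p=2$.

Let $D\subset H^*F$ be the subalgebra generated by the $\eta_{c,i}$
and $\zeta_{c,i}$ with $i>m$, and let $D^+$ be its augmentation ideal.
Let $P$ be the polynomial algebra over $\F_p$ on the $x_l$ and the
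$\zeta_{c,i}$ with $1\leq i\leq m$. It is Noetherian and acts on
$H^*F$ through liftable classes. The basis of $H^*K$ described above
shows that $D$ injects into $H^*K$, that $H^*K$ is free over $D$, and
that $H^*K/D^+H^*K$ is finite over $P$.

\smallskip\noindent\emph{Step 2: freeness.} For $0\leq l\leq r$ let
$F_l$ be the restriction of $F$ to $BT^l$, so that $F_0=K$ and
$F_r=F$. Let $M$ be either $H^*F_l$ or, for $l\geq1$, the annihilator
$\operatorname{Ann}(x_l)$ of $x_l$ in $H^*F_l$. We claim that $M$ is
free over $D$. The argument is that of Broto and Henn \cite{BH}.

The action of $K$ on $F_l$ induces an algebra map
$\mu^*:H^*F_l\to H^*K\otimes H^*F_l$ with $\mu^*x_l=1\otimes x_l$. It
therefore restricts to a map $M\to H^*K\otimes M$. Let $D$ act on the
target through $\mu^*$, and filter the target by the degree in $M$. On
the associated graded module $D$ acts through the factor $H^*K$ only,
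so the target is free. The augmentation of $H^*K$ gives a $D$-linear
retraction onto $M$. Hence $M$ is projective, and it is free because
$D$ is connected.

\smallskip\noindent\emph{Step 3: finite generation.} Put
$M_l=H^*F_l/D^+H^*F_l$. We know that $M_0$ is finite over $P$. The map
$F_{l-1}\to F_l$ is a circle bundle with Euler class $x_l$. Its Gysin
sequence gives an exact sequence of $H^*F_l$-modules
$$
0\longrightarrow H^*F_l/(x_l)\longrightarrow H^*F_{l-1}
\longrightarrow\Sigma\operatorname{Ann}(x_l)\longrightarrow0 .
$$
By Step 2 it splits over $D$. So $M_l/x_lM_l$ is a $P$-submodule of
$M_{l-1}$. By induction and the graded Nakayama lemma, $M_r$ is finite
over $P$.

\smallskip\noindent\emph{Step 4: the Bockstein spectral sequence.} As
a complex, $(D,\beta)$ is the tensor product of the complexes
$\F_p[\zeta_{c,i}]\otimes\langle1,\eta_{c,i}\rangle$ for $i>m$, each
of which has cohomology $\F_p$. Give $\eta_{c,i}$ and $\zeta_{c,i}$
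the weight $p^i$. This defines an algebra grading $D=\bigoplus D_k$
preserved by $\beta$, and $D_k$ is acyclic for $k>0$.

The subcomplexes $D_{\geq k}H^*F$ form a filtration of $H^*F$ which is
finite in each degree. By freeness its quotients are the complexes
$D_k\otimes M_r$. Therefore $H^*F\to M_r$ is a $P$-linear
quasi-isomorphism for $\beta$, and the page $B_2$ is finite over $P$.

All the differentials $d_k$ are $P$-linear. The successive boundaries
form an ascending chain of $P$-submodules of $B_2$, which must
stabilize. So $d_k=0$ for large $k$, and $F$ has an exponent. Moreover
$B_\infty=\Hb(F)/p$ is finite over $P$. Lift the generators of $P$ to
$H^{\ev}(F;\Lambda)$. By Nakayama's lemma in each degree, $\Hb(F)$ is
finite over the subalgebra they generate.
\end{proof}

\section{Fibrations over finite complexes}
\label{s:fibrations}

It remains to deal with the fundamental group. We do this for an
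arbitrary virtually finite base, attaching one cell at a time. Two
algebraic lemmas let us pass from rational to $p$-local information.
They are elementary, and similar in spirit to Witaszek's results on
quotients in mixed characteristic \cite{Witaszek}. We use freely the
Artin--Tate lemma: if a finitely generated commutative
$\Lambda$-algebra is finite over a subalgebra, then this subalgebra is
finitely generated.

\begin{lemma}
\label{l:derivation}
Let $R$ be a finitely generated commutative $\Lambda$-algebra, $M$ a
finite $R$-module, and $\delta:R\to M$ a $\Lambda$-linear derivation
with kernel $S$. If $R\otimes\Q$ is integral over $S\otimes\Q$, then
$R$ is finite over $S$.
\end{lemma}

\begin{proof}
We argue by induction on the Krull dimension of $R$, the zero ring
being a trivial case. Choose a finite filtration
$M=M_0\supset M_1\supset\dots\supset0$ whose quotients are killed by
prime ideals, and put $R_i=\delta^{-1}(M_i)$. If $R$ is finite over
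$R_i$, then $R_i$ is finitely generated and has the same dimension.
The derivation $R_i\to M_i/M_{i+1}$ then satisfies the hypotheses and
has kernel $R_{i+1}$. So we may assume that $\fp M=0$ for some prime
ideal $\fp$.

In this case $\fp^2\subset S$ and $\delta(\fp)$ is a submodule of $M$.
The induced derivation $R/\fp\to M/\delta(\fp)$ has kernel
$(S+\fp)/\fp$. Suppose that $R/\fp$ is integral over this kernel. For
$a\in R$ there is then a monic $f\in S[U]$ with $f(a)\in\fp$, and
$f(a)^2\in S$ shows that $a$ is integral over $S$. So we may assume
that $R$ is a domain.

If $R$ has characteristic $p$, then $S$ contains all $p$-th powers and
we are done. Otherwise $R$ has characteristic zero. For $a\in R$ take
a non-zero $f\in S[U]$ of least degree with $f(a)=0$. Then
$f'(a)\neq0$ and $f'(a)\,\delta a=0$. As $R$ is finitely generated, a
single $g\neq0$ kills $\delta(R)$. It follows that $g^2R\subset S$,
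and that $\delta$ induces a derivation of $R/g^2R$ into $R\,\delta(R)$
with kernel $S/g^2R$. The ring $R/g^2R$ has smaller dimension, so it
is finite over $S/g^2R$. Hence $R$ is finite over $S$.
\end{proof}

\begin{lemma}
\label{l:invariants}
Let $G$ be a finitely generated group acting on a finitely generated,
torsion free, commutative $\Lambda$-algebra $R$. If $R\otimes\Q$ is
integral over $R^G\otimes\Q$, then $R$ is finite over $R^G$.
\end{lemma}

\begin{proof}
Let $I$ be the nilradical of $R$. Then $R/I$ embeds in a finite
product of fields of characteristic zero. Each of its elements is a
root of an invariant polynomial whose leading coefficient is a
non-zero integer, and so has a finite orbit. As $R$ is finitely
generated, the kernel $G_0$ of the action on $R/I$ has finite index in
$G$. Let $g_1,\dots,g_l$ generate $G_0$.

Let $R_k$ be the algebra of those $a\in R$ which are $G_0$-invariant
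modulo $I^k$. Then $R_1=R$, and $R_k=R^{G_0}$ for large $k$. The map
$a\mapsto(g_ia-a)_i$ is a derivation $R_k\to(I^k/I^{k+1})^l$ with
kernel $R_{k+1}\supset R^G$. By Lemma~\ref{l:derivation} and induction
on $k$, the ring $R$ is finite over $R^{G_0}$. Finally $R^{G_0}$ is
integral over $R^G$, since $G/G_0$ is finite.
\end{proof}

\begin{theorem}
\label{t:fibration}
Let $F\to X\to Y$ be a fibration, where $F$ is a simply connected
Postnikov piece of finite type and $Y$ is virtually finite. The
following are equivalent.
\begin{itemize}
\item[(1)] $X$ has a homology exponent at $p$.
\item[(2)] Every homogeneous class in $H^{\ev}X$ has a liftable power
$w^{p^k}$.
\item[(3)] $F$ is small and $H^*(F;\Q)$ is finite over
$H^{\ev}(X;\Q)$.
\end{itemize}
\end{theorem}

\begin{proof}
Note that $X$ is of finite type, by the Serre spectral sequence over a
finite cover of $Y$ and the spectral sequence of that cover.
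Lemma~\ref{l:powers} shows that (1) implies (2).

Assume (2). Then $X$ is tame, and Propositions \ref{p:fiber} and
\ref{p:necessary} show that $F$ is small. By
Proposition~\ref{p:sufficient}, $\Hb(F)/p$ is finite over an algebra
generated by finitely many classes of $L(F)$. By
Proposition~\ref{p:fiber}, these satisfy monic equations whose
coefficients come from finitely many homogeneous classes
$a_1,\dots,a_k\in H^{\ev}(X;\Lambda)$. The equations involve only
liftable classes, so they hold in $\Hb(F)/p$, which is thus finite
over $\F_p[a_1,\dots,a_k]$. By Nakayama's lemma $\Hb(F)$ is finite
over $\Lambda[a_1,\dots,a_k]$. This gives (3).

Assume (3). This condition passes to finite covers of $Y$. Moreover,
if a finite cover of $X$ has an exponent, then so does $X$, by the
transfer. We may therefore take for $Y$ a finite complex with a single
vertex. For a subcomplex $Y'$ with preimage $X'\subset X$, we say that
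$Y'$ is \emph{good} if $\Hb(F)$ is finite over $H^{\ev}(X';\Lambda)$.

\smallskip\noindent\emph{Step 1: if $Y'$ is good, then $X'$ has an
exponent and $R(X')$ is a finitely generated algebra.} The algebra
$R(F)$ is finitely generated by Proposition~\ref{p:sufficient}. So
$\Hb(F)$ is already finite over a finitely generated subalgebra $P$ of
$H^{\ev}(X';\Lambda)$. Consider the graded $P$-modules $M$ such that
$p^eM$ is finite over $P$ for some $e$. As $P$ is Noetherian, this
class is closed under submodules, quotients and extensions. It
contains $H^*(F;\Lambda)$, because $F$ has an exponent. Each cell of
$Y'$ contributes a shifted copy of $H^*(F;\Lambda)$ to a long exact
sequence of $P$-modules. Hence the class contains
$M=H^*(X';\Lambda)$.

The torsion of the Noetherian module $p^eM$ is bounded, and so is that
of $M$. Also $\Hb(X')\cong p^e\Hb(X')$ is finite over $P$. This proves
Step~1. The same induction over cells, with rational coefficients,
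shows that $H^*(X';\Q)$ is finite over $H^{\ev}(X;\Q)$ for every
subcomplex $Y'$.

\smallskip\noindent\emph{Step 2: the $1$-skeleton $Y'$ is good.} Let
$G=\pi_1Y'$. The image of $H^*(X';\Lambda)$ in $H^*(F;\Lambda)$
consists of the $G$-invariants. By (3) and Lemma~\ref{l:invariants},
$R(F)$ is finite over $R(F)^G$. Let $w\in H^{\ev}(F;\Lambda)$ lift a
homogeneous element $\bar w$ of $R(F)^G$. The orbit of $w$ is finite,
since its elements differ by torsion classes of a fixed degree. Their
product is invariant and lifts a power of $\bar w$. Hence $R(F)$ is
integral over $H^{\ev}(X';\Lambda)$, and $Y'$ is good.

\smallskip\noindent\emph{Step 3: if $Y'$ is good and $Y''=Y'\cup D^m$
with $m\geq2$, then $Y''$ is good.} The preimage $X''$ is, up to
homotopy, obtained by attaching $D^m\times F$ to $X'$ along a map
$S^{m-1}\times F\to X'$. Under this map a class
$w\in H^{\ev}(X';\Lambda)$ pulls back to
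$$
1\times w|_F+\sigma\times\delta w,
$$
where $\sigma$ generates $H^{m-1}(S^{m-1};\Lambda)$. As $\sigma^2=0$,
the map $\delta:H^{\ev}(X';\Lambda)\to H^*(F;\Lambda)$ is a
derivation. By the Mayer--Vietoris sequence its kernel is the image of
$H^{\ev}(X'';\Lambda)$.

The induced derivation $\bar\delta:R(X')\to\Hb(F)$ vanishes on the
classes coming from $X$. By Step~1 it satisfies the hypotheses of
Lemma~\ref{l:derivation}, so $R(X')$ is finite over $\ker\bar\delta$.
If $w$ represents an element of $\ker\bar\delta$, then
$p^e\delta w=0$ for some $e$, and
$\delta(w^{p^e})=p^ew^{p^e-1}\delta w=0$. So $R(X')$ is integral, and
hence finite, over $H^{\ev}(X'';\Lambda)$. Thus $Y''$ is good.

\smallskip
By Steps 2 and 3 the complex $Y$ itself is good, and Step 1 gives (1).
\end{proof}

\section{The classification and the case of $H$-spaces}
\label{s:main}

We now apply Theorem~\ref{t:fibration} to the universal cover, and
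compare the outcome with \cite{CS}.

\begin{theorem}
\label{t:main}
Let $p$ be a prime and $X$ a connected Postnikov piece whose higher
homotopy groups are finitely generated. Assume that $\pi_1X$ has a
subgroup of finite index with a finite classifying space. Then $X$ has
a homology exponent at $p$ if and only if
\begin{itemize}
\item[(a)] $\pi_2X$ and $\pi_3X$ have no $p$-torsion and
$\pi_iX\otimes\Z_{(p)}=0$ for $i\geq4$, and
\item[(b)] $H^*(\widetilde X;\Q)$ is a finitely generated module over
$H^{\ev}(X;\Q)$.
\end{itemize}
If $\pi_1X$ is finite, then {\rm (a)} implies {\rm (b)}. If $X$ has no
exponent, there is an $m$ such that $H^{mp^k+1}(X;\Z)$ contains an
element of order $p^{k+1}$ for every $k\geq0$.
\end{theorem}

\begin{proof}
The equivalence is Theorem~\ref{t:fibration} for the fibration
$\widetilde X\to X\to B\pi_1X$. If $\pi_1X$ is finite and (a) holds,
then $X$ has an exponent by Proposition~\ref{p:sufficient} and the
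transfer, so (b) holds. If $X$ has no exponent, then condition (2) of
Theorem~\ref{t:fibration} fails for a class of some even degree $m$,
and Lemma~\ref{l:powers} applies.
\end{proof}

\begin{corollary}
Let $X$ be a connected space with a homology exponent at $p$, whose
higher homotopy groups are finitely generated and whose fundamental
group is as in Theorem~\ref{t:main}. Then either $X$ satisfies
{\rm (a)} and {\rm (b)}, or infinitely many of its $k$-invariants
remain non-zero after their coefficients are localized at $p$.
\end{corollary}

\begin{proof}
Let $X'$ be the fiberwise $p$-localization of $X\to B\pi_1X$, and
suppose that only finitely many of its $k$-invariants are non-zero.
For large $n$ the map $X'[n+1]\to X'[n]$ has a section, so $X'[n]$ is
a retract of $X'$. The maps $X\to X'$ and $X[n]\to X'[n]$ are
$\Lambda$-homology equivalences. Hence $X[n]$ has an exponent and
satisfies (a), for all large $n$. So $X$ satisfies (a). It is then a
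Postnikov piece, and (b) follows from the theorem.
\end{proof}

\begin{remark}
\label{r:sharp}
Condition (b) does not follow from (a), even for simple spaces. Let
$X$ be the fiber of a generator $\omega:T^3\to K(\Z,3)$, so that
$\widetilde X\simeq\C P^\infty$. In the Serre spectral sequence of
$\widetilde X\to X\to T^3$ we have $d_3x^k=\pm k\omega x^{k-1}$. Thus
$H^{2k+1}(X;\Z)$ contains $\Z/k$.

The theorem also fails for arbitrary fundamental groups. For $n\geq2$,
Kan and Thurston \cite{KT} provide a discrete group $G$ and a map
$BG\to K(\Z/p,n+1)$ with acyclic homotopy fiber. This fiber has an
exponent, although its universal cover is $K(\Z/p,n)$.
\end{remark}

We end with $H$-spaces. For a finite abelian group
$A=\bigoplus_i\Z/p^{a_i}$, let $\xi_i\in H^2(BA;\Z)$ be the standard
generator coming from the $i$-th summand.

\begin{corollary}
\label{c:H}
Let $X$ be a connected $H$-space of finite type which is a Postnikov
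piece. Then $X$ has a homology exponent at $p$ if and only if it
satisfies {\rm (a)}. This happens exactly when $X$ is $p$-locally
equivalent to $T^a\times BT^r\times E$, where, for some finite abelian
$p$-group $A$ and some $s\geq0$,
\begin{itemize}
\item[(1)] $E=BA\times K(\Z^s,3)$ if $p$ is odd;
\item[(2)] $E$ is the fiber of a map
$\sum_i2^{a_i-1}\xi_i^2\otimes v_i:BA\to K(\Z^s,4)$, with
$v_i\in\Z^s$, if $p=2$.
\end{itemize}
\end{corollary}

\begin{proof}
An exponent implies (a) by Theorem~\ref{t:main}. The listed spaces
have an exponent, since $E$ has one by the same theorem and
$T^a\times BT^r$ has torsion free homology. It remains to deduce the
decomposition from (a).

The free part of $\pi_1X$ splits off as a torus. After localizing, we
may thus assume that $X$ is an $H$-space with homotopy groups $A$,
$\Lambda^r$ and $\Lambda^s$ in degrees $1$, $2$ and $3$. Its
$k$-invariants are primitive, and a primitive class on a product of
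$H$-spaces is the sum of its restrictions to the factors. Since
$H^3(B\Z/p^{a_i};\Lambda)=0$, we get
$X[2]\simeq BA\times K(\Lambda^r,2)$. This space has a unique
multiplication up to homotopy, because the groups
$H^1(X[2]\wedge X[2];A)$ and $H^2(X[2]\wedge X[2];\Lambda^r)$ vanish.

There is no non-zero primitive class in $H^4(K(\Lambda,2);\Lambda)$.
The group $H^4(B\Z/p^{a_i};\Lambda)$ is generated by $\xi_i^2$. The
reduced coproduct of $c\,\xi_i^2$ is $2c\,\xi_i\times\xi_i$, and
$\xi_i\times\xi_i$ has order $p^{a_i}$. So $c\,\xi_i^2$ is primitive
exactly when $p^{a_i}$ divides $2c$. The second $k$-invariant is
therefore zero if $p$ is odd, and has the stated form if $p=2$.
\end{proof}

\begin{remark}
The spaces in (2) with non-zero $k$-invariant are missing from
\cite[Theorem~5.2]{CS}. The proof of \cite[Proposition~1.2]{CS} treats
all non-zero multiples of $\xi_i^2$ as non-primitive. For an explicit
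example take the $H$-space $X=SO(3)[3]$. Its double cover is
$K(\Z,3)$, so it has an exponent at $2$. The group $H^4(X;\F_2)$
injects into $H^4(SO(3);\F_2)=0$, so the generator of $H^1(X;\F_2)$
has zero fourth power. Hence $B\Z/2$ is not a factor of $X$, even
after $2$-completion. When $\pi_1X$ has no $2$-torsion,
Corollary~\ref{c:H} agrees with the statement in \cite{CS}.
\end{remark}

\end{document}
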